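\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\scrl}{\mathscr{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\frac{1}{|#1|}\int_{#1}}
\newcommand{\uD}{\overline{D}}
\newcommand{\lD}{\underline{D}}
\begin{document}

\title[Minimizers for continuous Lagrangians]{The minimizers of one-dimensional variational problems with continuous Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the functions which minimize a one-dimensional variational problem whose Lagrangian is continuous, and strictly convex in the third variable. They are those whose derivative has vanishing mean oscillation over intervals on which its mean is bounded. In the scalar case their sets of non-differentiability are exactly the null $G_{\delta\sigma}$ sets. We also find the smoothness needed for Tonelli's partial regularity theorem. For elliptic Lagrangians with modulus of continuity $\omega$ the theorem holds if and only if $\int_0^1\sqrt{\omega(r)}\,dr/r<\infty$. Under strict convexity alone it fails for every modulus weaker than Lipschitz.
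\end{abstract}
\maketitle

\section{Introduction}

Consider the functional
$$
\scrl(u)=\int_a^b L(t,u(t),u'(t))\,dt
$$
on the absolutely continuous functions $u\colon[a,b]\to\R^n$. By a \emph{Lagrangian} we shall always mean a continuous function $L(t,y,p)$ on $[a,b]\times\R^n\times\R^n$ which is convex in $p$. A \emph{minimizer} is a function which minimizes $\scrl$ subject to its own boundary values. Tonelli~\cite{Ton} showed that superlinear growth in $p$ ensures the existence of minimizers. He also showed that if $n=1$, $L$ is smooth and $L_{pp}>0$, then every minimizer has a derivative at each point, and this derivative is a continuous map into $[-\infty,\infty]$. We call a function with this property \emph{Tonelli regular}. Infinite derivatives do occur (Ball and Mizel~\cite{BM}), and can be prescribed on any closed null set (Davie~\cite{Davie}).

Much less than smoothness is needed for Tonelli's conclusion. For strictly convex superlinear Lagrangians, local Lipschitz conditions suffice, by work of Clarke and Vinter~\cite{CV}, Cs\"ornyei et al.~\cite{uss} and Ferriero~\cite{Fer}. Under an ellipticity assumption Sych\"ev~\cite{Sych} needs only local H\"older continuity; see also~\cite{SM,Man}. On the other hand, Gratwick and Preiss~\cite{GP} found a continuous Lagrangian $p^2+\phi(t,y)$ with a Lipschitz minimizer which is non-differentiable on a dense $G_\delta$ set. Gratwick~\cite{Gr} later gave an example with upper and lower derivatives $\pm\infty$ on a dense set. He also showed that, under strict convexity, not every function is a minimizer: for instance, the derivative of a minimizer is approximately continuous wherever it exists.

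These results leave three questions. Which functions are minimizers? On which sets can they fail to be differentiable? Where, between continuity and H\"older continuity, does Tonelli's theorem break down? We answer all three.

For an integrable function $F$ and an interval $I$ put
$$
F_I=\av{I}F,\qquad \Omega(F,I)=\av{I}|F-F_I|.
$$
Thus $w'_I$ is the slope of the chord of $w$ over $I$. Recall that $F\in\VMO$ if $\Omega(F,I)\to0$ uniformly as $|I|\to0$. We say that $w$ is \emph{asymptotically affine} if, for every $M<\infty$,
$$
\lim_{r\to0}\ \sup\{\Omega(w',I): |I|\le r,\ |w'_I|\le M\}=0 .
$$

\begin{theorem}\label{main}
Let $n\ge1$ and $w\in\AC([a,b];\R^n)$. The following are equivalent:
\begin{itemize}
\item[(i)] $w$ is a minimizer for some Lagrangian which is strictly convex in $p$;
\item[(ii)] $w$ is asymptotically affine;
\item[(iii)] $w$ is the unique minimizer for a Lagrangian
$$
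L(t,y,p)=f(p)+\Phi(|y-w(t)|)\,g(p),
$$
where $f,g\ge0$ are smooth and convex, $f$ is superlinear with positive definite Hessian, and $\Phi$ is continuous and non-decreasing with $\Phi(0)=0$.
\end{itemize}
Moreover, $w$ is a minimizer for a Lagrangian of the form $|p|^2+\phi(t,y)$ if and only if $w'\in\VMO$. In that case (iii) holds with $f(p)=|p|^2$ and $g=1$.
\end{theorem}

In the remaining theorems $n=1$.

\begin{theorem}\label{sets}
A set $E\subseteq[a,b]$ is the set of points at which some minimizer of some strictly convex Lagrangian has no finite derivative if and only if $E$ is a null $G_{\delta\sigma}$ set. The minimizer $w$ can be chosen Lipschitz, and to be the unique minimizer for a Lagrangian $p^2+\Phi(|y-w(t)|)$.

If $E$ is a null $G_\delta$ set, then there are unique minimizers $w_1,w_2,w_3$ for Lagrangians of this form, each with a finite derivative at every point outside $E$, such that $w_1$ is $1$-Lipschitz and at every point of $E$
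$$
\uD w_1=1,\quad \lD w_1=-1;\qquad \uD w_2=\infty,\quad \lD w_2=-\infty;\qquad w_3'=\infty .
$$
\end{theorem}

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ which vanishes only at $0$. We say that $L$ is \emph{$\omega$-continuous in $(t,y)$} if on each compact set
$$
|L(t,y,p)-L(\bar t,\bar y,p)|\le C\,\omega(|t-\bar t|+|y-\bar y|)
$$
for some $C$, and \emph{$\omega$-continuous in $y$} if this holds when $t=\bar t$.

\begin{theorem}\label{dini}
Let $\omega$ be a modulus.
\begin{itemize}
\item[(a)] Suppose that $\int_0^1\sqrt{\omega(r)}\,dr/r<\infty$. Then every minimizer for $L$ is Tonelli regular, under either of the following hypotheses:
\begin{itemize}
\item[(H1)] $L$ is $\omega$-continuous in $(t,y)$, and on each compact box $L-cp^2$ is convex in $p$ for some $c>0$;
\item[(H2)] $L$ is $\omega$-continuous in $y$ and strictly convex in $p$, and $L_{pp}$ exists and is continuous.
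\end{itemize}
\item[(b)] Suppose that $\int_0^1\sqrt{\omega(r)}\,dr/r=\infty$. Then there is a $1$-Lipschitz function $w$ which is the unique minimizer for
$$
L(t,y,p)=p^2+\omega(|y-w(t)|),
$$
and which satisfies $\uD w=1$ and $\lD w=-1$ on a $G_\delta$ set having Hausdorff dimension one in every subinterval of $[a,b]$.
\end{itemize}
\end{theorem}

The Lagrangian in (b) satisfies both (H1) and (H2), so the integral condition is exact. For example, if $\omega(r)=(\log 1/r)^{-\alpha}$ near $0$, then Tonelli's theorem holds precisely when $\alpha>2$. In Theorem~\ref{strict} we show that if only strict convexity is assumed, then the Lipschitz condition of~\cite{CV,uss} cannot be replaced by any weaker modulus.

Several ingredients come from earlier work. Adding to a convex function of $p$ a penalty for leaving the graph of $w$ is the strategy of~\cite{GP,Gr}. There the penalty is built together with a particular $w$, whereas here $w$ is given in advance. Part (a) of Theorem~\ref{dini} adapts a familiar scheme: one compares a minimizer with its chords and sums the resulting estimates over dyadic scales, as in Sych\"ev's method~\cite{Sych,Man} and in Spanne's work on mean oscillation~\cite{Sp}. A Dini condition of the same kind is used by De Pauw, Lemenant and Millot~\cite{DLM} for sets of almost minimal length. The main point of Theorem~\ref{dini} is that the condition is necessary, even for exact minimizers. Finally, Zahorski~\cite{Zah} proved that the non-differentiability sets of Lipschitz functions are the null $G_{\delta\sigma}$ sets (see also~\cite{FP}). For Theorem~\ref{sets} we need such functions with derivative in $\VMO$, and we obtain them from a theorem of Coifman and Rochberg~\cite{CR}.

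\begin{notation}
Intervals are non-degenerate, and contained in $[a,b]$ unless we say otherwise. We write $\AC_0(I)$ for the absolutely continuous functions on $\bar I$ which vanish at both end-points, and $s^+=\max\{s,0\}$. The upper and lower limits of $(w(t)-w(x))/(t-x)$ as $t\to x$ are $\uD w(x)$ and $\lD w(x)$. Put $\Omega_2(F,I)=\big(\av{I}|F-F_I|^2\big)^{1/2}$. By the John--Nirenberg inequality~\cite{JN}, $F\in\VMO$ if and only if $F\in L^2$ and $\Omega_2(F,I)\to0$ uniformly as $|I|\to0$. We use without comment that, for constant $c$ and $J\subseteq I$,
$$
\Omega(F,I)\le\frac{2}{|I|}\int_I|F-c|,\quad \Omega_2(F,I)^2\le\av{I}|F-c|^2,\quad |F_J-F_I|\le\frac{|I|}{|J|}\Omega(F,I).
$$
By convexity, $\scrl(u)$ is always defined in $(-\infty,\infty]$. It is finite for affine $u$, and hence for minimizers.
\end{notation}

\section{The construction}\label{constr}

Let $w\in\AC([a,b];\R^n)$ be asymptotically affine. We construct the Lagrangian of Theorem~\ref{main}(iii). Call a non-negative function $e(I)$ of intervals \emph{negligible} if for every $M$ it is bounded on $\{I:|w'_I|\le M\}$, and tends to $0$ uniformly on this family as $|I|\to0$. Then $\Omega(w',I)$ is negligible, since on long intervals we may use the bound $2\|w'\|_{L^1}/|I|$.

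\begin{lemma}\label{flemma}
There is a smooth superlinear function $f\ge0$ on $\R^n$ with positive definite Hessian such that
$$
\Gamma(I)=\av{I}f(w')-f(w'_I)
$$
is negligible. In particular $f(w')$ is integrable.
\end{lemma}

\begin{proof}
For $k\ge1$ choose $r_k>0$ such that $\Omega(w',I)\le2^{-k}$ whenever $|I|\le r_k$ and $|w'_I|\le k$. Then choose $s_k\ge k$ with $\int_a^b(|w'|-s_k)^+\le2^{-k}r_k$. We have
\begin{equation}\label{ui}
\av{I}(|w'|-s_k)^+\le2^{-k}\qquad\text{whenever }|w'_I|\le k.
\end{equation}
For $|I|\le r_k$ this holds because $(|w'|-s_k)^+\le|w'-w'_I|$, and for $|I|>r_k$ it holds by the choice of $s_k$.

Let $\chi$ be a smooth convex function with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$, so that $0\le\chi(s)\le s^+$. Put
$$
f(p)=\sqrt{1+|p|^2}+\sum_{k=1}^\infty\chi(|p|-s_k).
$$
The sum is locally finite, and $f$ is smooth and superlinear with positive definite Hessian. Let $N\ge|w'_I|$ be a positive integer. The square root and the first $N$ summands are each $1$-Lipschitz, and \eqref{ui} applies to the others. Hence
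$$
0\le\Gamma(I)\le(N+1)\,\Omega(w',I)+2^{-N}.
$$
Since $N$ may be taken arbitrarily large, $\Gamma$ is negligible.
\end{proof}

It follows that
$$
e(I)=\Gamma(I)+8|I|\,|Df(w'_I)|
$$
is also negligible.

\begin{lemma}\label{Glemma}
There are a smooth convex function $G\ge1$ on $\R^n$ and a modulus $\varepsilon$ such that
\begin{equation}\label{eG}
e(I)\le\varepsilon(|I|)\,G(p)\qquad\text{whenever }|p-w'_I|\le8|I|.
\end{equation}
If $w'\in\VMO$, then this also holds with $f(p)=|p|^2$ in the definitions of $\Gamma$ and $e$, and with $G=1$.
\end{lemma}

\begin{proof}
The function $B(M)=\sup\{e(I):|w'_I|\le M\}$, with $\sup\emptyset=0$, is finite and non-decreasing. Choose a smooth convex $G\ge1$, for instance a power series in $|p|^2$ with non-negative coefficients, such that
$$
G(p)\ge(1+|p|)\,B(|p|+8(b-a)).
$$
If $|p-w'_I|\le8|I|$, then $e(I)/G(p)\le1/(1+|p|)$. For $p$ in a bounded set the same ratio tends to $0$ uniformly with $|I|$, because $e$ is negligible. So the supremum of the ratio over all such $p$ and all $|I|\le r$ is a bounded function of $r$ which tends to $0$ with $r$. Any such function lies below a modulus.

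If $w'\in\VMO$ and $f(p)=|p|^2$, then $e(I)=\Omega_2(w',I)^2+16\,|\int_Iw'|$. This is bounded, and tends to $0$ uniformly with $|I|$.
\end{proof}

In either case our Lagrangian is
\begin{equation}\label{L}
L(t,y,p)=f(p)+16\,\varepsilon\big(\sqrt{|y-w(t)|}\,\big)\,G(p)^3 .
\end{equation}
It has the form required in Theorem~\ref{main}(iii), and $\scrl(w)=\int_a^bf(w')<\infty$.

\section{Minimality}

To compare $w$ with a competitor $u$, we divide $[a,b]$ into intervals adapted to $|u-w|$. At the ends of each interval the two functions will be so close that their chords have almost the same slope. Inside the interval they will be far enough apart for the penalty to take effect.

\begin{lemma}\label{select}
Let $d\colon[a,b]\to[0,\infty)$ be continuous, with $d(a)=d(b)=0$. There is a closed set $T\subseteq[a,b]$, consisting of the zeros of $d$ and at most countably many other points, such that
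\begin{gather}
d(s)\le2|s-s'|\quad\text{for all distinct }s,s'\in T;\label{sep}\\
\dist(t,T)\le d(t)\quad\text{for all }t\in[a,b].\label{net}
\end{gather}
\end{lemma}

\begin{proof}
Let $Z$ be the set of $s$ such that $d(s)\le d(t)+|s-t|$ for all $t$. It contains the zeros of $d$. By Zorn's lemma there is a maximal set $T\subseteq Z$ which contains these zeros and satisfies \eqref{sep}. By \eqref{sep} and continuity, $d$ vanishes at every accumulation point of $T$. So $T$ is closed, and its points with $d>0$ are isolated, hence countable.

If $s\in Z\setminus T$, maximality gives $s'\in T$ with
$$
2|s-s'|<\max\{d(s),d(s')\}\le d(s)+|s-s'|.
$$
Thus $\dist(s,T)\le d(s)$ for every $s\in Z$. Given any $t$, let $s$ minimize $d(s)+|s-t|$. The triangle inequality shows that $s\in Z$, so $\dist(t,T)\le d(s)+|s-t|\le d(t)$.
\end{proof}

\begin{proposition}\label{min}
The function $w$ is the unique minimizer for the Lagrangian \eqref{L}.
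\end{proposition}

\begin{proof}
Let $u\ne w$ have the same boundary values as $w$, with $\scrl(u)<\infty$. Apply Lemma~\ref{select} to $d=\sqrt{|u-w|}$. Almost everywhere on $T$ we have $u=w$ and $u'=w'$, and $T\neq[a,b]$. So it suffices to show that
\begin{equation}\label{goal}
\int_JL(t,u,u')>\int_Jf(w')
\end{equation}
for every component $J$ of $[a,b]\setminus T$.

By \eqref{sep}, $|u-w|\le4|J|^2$ at both ends of $J$, so $|u'_J-w'_J|\le8|J|$. Jensen's inequality, the convexity of $f$, and \eqref{eG} give
\begin{equation}\label{loss}
\av{J}f(u')\ge f(u'_J)\ge f(w'_J)-8|J|\,|Df(w'_J)|\ge\av{J}f(w')-\varepsilon(|J|)\,G(u'_J).
\end{equation}

Write $\rho(t)=\dist(t,T)/|J|$ for $t\in J$. By \eqref{net} and concavity, $\varepsilon(d)\ge\rho\,\varepsilon(|J|)$ on $J$. The mean of $\rho^{-1/2}$ over $J$ is $\sqrt8$, so the inequalities of Jensen and H\"older give
$$
G(u'_J)\le\Big(\av{J}G(u')\Big)^3\le\frac{8}{|J|}\int_J\rho\,G(u')^3,
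$$
where we also used $G\ge1$. Hence
$$
\av{J}16\,\varepsilon(d)\,G(u')^3\ge2\,\varepsilon(|J|)\,G(u'_J).
$$
Adding this to \eqref{loss} proves \eqref{goal}.
\end{proof}

When the penalty is prescribed in advance we need a more economical criterion. For scalar functions one is obtained by cutting the variation into horizontal layers.

\begin{lemma}\label{layers}
Let $n=1$, let $f\ge0$ be convex, let $w$ be Lipschitz, and let $\omega$ be a modulus. Let $\infty=h_0>h_1>h_2>\cdots$ tend to $0$, and let $\gamma_k\ge0$. Suppose that
\begin{equation}\label{gain}
\int_I\big(f(w')-f(w'+z')\big)\le\gamma_k|I|
\end{equation}
for all $k\ge0$, all intervals $I$, and all $z\in\AC_0(I)$ with $|z|\le h_k$. Suppose also that
\begin{equation}\label{sum}
\sum_{k\,:\,h_{k+1}<h}\gamma_k\le\tfrac12\,\omega(h)\qquad\text{for all }h>0.
\end{equation}
Then $w$ is the unique minimizer for $f(p)+\omega(|y-w(t)|)$.
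\end{lemma}

\begin{proof}
Let $v\in\AC_0([a,b])$ with $f(w'+v')$ integrable, and put $A_k=\{h_{k+1}<|v|\le h_k\}$. On a component $I$ of $\{|v|>h_{k+1}\}$ the sign of $v$ is constant, and we may apply \eqref{gain} to
$$
z=(\operatorname{sign}v)\big(\min\{|v|,h_k\}-h_{k+1}\big).
$$
Almost everywhere in $I$, $z'$ equals $v'$ on $A_k$ and $0$ off $A_k$. Summing over the components,
$$
\int_{A_k}\big(f(w')-f(w'+v')\big)\le\gamma_k\,\big|\{|v|>h_{k+1}\}\big|.
$$
Now sum over $k$. Since $v'=0$ almost everywhere on $\{v=0\}$, \eqref{sum} yields $\scrl(w+v)-\scrl(w)\ge\frac12\int_a^b\omega(|v|)$. This is positive unless $v=0$.
\end{proof}

\section{Regularity}

Both Theorem~\ref{main} and Theorem~\ref{dini}(a) use the following comparison. Its hypotheses involve only bounded values of $p$, so no growth condition on $L$ will be needed.

\begin{lemma}\label{compare}
Let $u$ be a minimizer for $L$. Let $\ell$ be Lipschitz on a compact interval $I$ and agree with $u$ at its ends, and write $q=\ell'$. Let $H\colon I\times\R^n\to\R$ be continuous, let $\xi\in\R^n$, and let $\lambda,\kappa>0$. Suppose that for almost every $t\in I$ and all $|z|\le\lambda$:
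\begin{itemize}
\item[(1)] $H(t,q(t)+z)-H(t,q(t))-\xi\cdot z$ is non-negative, and at least $4\kappa$ if $|z|=\lambda$;
\item[(2)] $|L(t,y,q(t)+z)-H(t,q(t)+z)|\le\kappa$ for $y\in\{u(t),\ell(t)\}$.
\end{itemize}
Then $\av{I}|u'-q|\le2\lambda$.
\end{lemma}

\begin{proof}
For such $t$, consider the convex function
$$
k_t(z)=L(t,u(t),q(t)+z)-H(t,q(t))-\xi\cdot z .
$$
We have $|k_t(0)|\le\kappa$. Also $k_t(z)\ge-\kappa$ for $|z|\le\lambda$, and $k_t(z)\ge3\kappa$ for $|z|=\lambda$. By convexity along rays, $k_t(z)\ge-\kappa+2\kappa|z|/\lambda$ for $|z|\ge\lambda$. Therefore
$$
k_t(z)\ge2\kappa|z|/\lambda-3\kappa\qquad\text{for all }z.
$$
Take $z=u'(t)-q(t)$, whose integral over $I$ is zero. By minimality and (2),
$$
\frac{2\kappa}{\lambda}\int_I|u'-q|-3\kappa|I|\le\int_I\big(L(t,u,u')-H(t,q)\big)\le\int_I\big(L(t,\ell,q)-H(t,q)\big)\le\kappa|I|. \qedhere
$$
\end{proof}

\begin{proposition}\label{nec}
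If $L$ is strictly convex in $p$, then every minimizer $u$ is asymptotically affine.
\end{proposition}

\begin{proof}
Fix $M,\lambda>0$, and write $f_s=L(s,u(s),\cdot)$. By strict convexity and compactness there is $\kappa>0$ such that
$$
f_s(m+z)+f_s(m)-2f_s(m+z/2)\ge4\kappa\qquad\text{for }s\in[a,b],\ |m|\le M,\ |z|=\lambda .
$$
If $\xi$ is a subgradient of $f_s$ at $m$, the left side is at most $f_s(m+z)-f_s(m)-\xi\cdot z$.

Let $|u'_I|\le M$ and $s\in I$. Take for $\ell$ the chord of $u$ over $I$, for $H(t,\cdot)$ the function $f_s$, and for $\xi$ a subgradient at $m=u'_I$. Then hypothesis (1) of Lemma~\ref{compare} holds. By uniform continuity, so does (2) once $|I|$ is smaller than a number independent of $I$. Thus $\Omega(u',I)\le2\lambda$ for all such $I$.
\end{proof}

\begin{proposition}\label{reg}
Under the assumptions of Theorem~\ref{dini}(a), every minimizer $u$ is Tonelli regular.
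\end{proposition}

\begin{proof}
Fix $x\in[a,b]$. We write $I\to x$ if both ends of $I$ tend to $x$, and say that $I$ is \emph{near} $x$ if it lies in a sufficiently small neighbourhood of $x$. Let $\Lambda\subseteq[-\infty,\infty]$ be the set of limit points of $u'_I$ as $I\to x$. The slopes over the subintervals of a given interval form a connected set, so $\Lambda$ is connected. If $\Lambda$ is a single point for every $x$, then $u$ is Tonelli regular.

Suppose that $\Lambda$ is not a single point. Under (H2), $L_{pp}(x,u(x),\cdot)$ does not vanish identically on any interval. So under either hypothesis there are $m\in\R$ and $c,\delta>0$ such that $W=[m-4\delta,m+4\delta]\subseteq\Lambda$, and $L(t,y,p)-cp^2$ is convex in $p\in W$ for all $(t,y)$ close to $(x,u(x))$. Call $I$ \emph{good} if $|u'_I-m|\le\delta$. Below, $C$ denotes constants independent of $I$.

\emph{Step 1.} We find an integrable function $P$, and a continuous strictly increasing function $\beta$ on $W$, such that
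\begin{gather}
\Omega(P,I)\le C\sqrt{\omega(|I|)}\quad\text{for good $I$ near $x$};\label{PA}\\
P_I-\beta(u'_I)\to0\quad\text{as $I\to x$ with $|u'_I-m|\le2\delta$}.\label{PB}
\end{gather}
Let $I$ be good and near $x$, and let $s\in I$. By Proposition~\ref{nec}, $\int_I|u'|\le C|I|$. In both cases we shall apply Lemma~\ref{compare} with some $\ell$ satisfying $|\ell'-m|\le2\delta$. Then $u$ and $\ell$ stay within $C|I|$ of $u(s)$ on $I$. We take
$$
\kappa=C_1\omega(|I|),\qquad\lambda=2\sqrt{\kappa/c},
$$
where $C_1$ is a large constant. For $I$ near $x$ we have $\lambda\le\delta$.

Under (H1), let $\ell$ be the chord, let $H(t,p)=L(s,u(s),p)$, and let $\xi$ be a subgradient at $u'_I$. Hypothesis (1) holds because $c\lambda^2=4\kappa$, and (2) holds by $\omega$-continuity. So $\Omega(u',I)\le2\lambda$, and we take $P=u'$ and $\beta(p)=p$.

Under (H2), $L_p$ is continuous, since $L$ and $L_{pp}$ are. Put $\beta=L_p(x,u(x),\cdot)$ and $H(t,p)=L(t,u(s),p)$. For $I$ near $x$, $t\in I$, and $\xi$ between $\beta(m-\frac32\delta)$ and $\beta(m+\frac32\delta)$, the equation $H_p(t,q)=\xi$ has a unique solution $q_\xi(t)$. It is continuous in $(t,\xi)$ and lies within $\delta/2$ of $\beta^{-1}(\xi)$. By the intermediate value theorem we can choose $\xi$ so that $q=q_\xi$ has mean $u'_I$ over $I$. Let $\ell$ be the primitive of $q$ which agrees with $u$ at the ends of $I$. For large $C_1$,
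\begin{equation}\label{LH}
|L(t,y,p)-H(t,p)|\le\kappa\qquad\text{for }t\in I,\ y\in\{u(t),\ell(t)\},\ p\in W.
\end{equation}
Lemma~\ref{compare} therefore gives $\av{I}|u'-q|\le2\lambda$. Let $\pi$ be the nearest point map onto $[m-3\delta,m+3\delta]$, and define
$$
P(t)=L_p\big(t,u(t),\pi(u'(t))\big).
$$
Taylor's formula with increment $\lambda$, together with \eqref{LH}, shows that
$$
|L_p(t,u(t),p)-H_p(t,p)|\le2\kappa/\lambda+C\lambda\le C\lambda\qquad\text{for }|p-m|\le3\delta .
$$
Thus $|P-\xi|\le C\lambda+C|u'-q|$ on $I$, which gives \eqref{PA}. Finally, if $I\to x$ with $|u'_I-m|\le2\delta$, then $|P-\beta(u'_I)|\le o(1)+C|u'-u'_I|$ on $I$. So \eqref{PB} follows from Proposition~\ref{nec}.

\emph{Step 2.} We claim that for $I$ near $x$,
\begin{equation}\label{claim}
|u'_I-m|\le\delta/2\ \text{ and }\ J\subseteq I\quad\text{imply}\quad|u'_J-u'_I|<\delta/2 .
\end{equation}
Choose intervals $I=I_0\supseteq I_1\supseteq\dots\supseteq I_N=J$ with $|I_j|=2^{-j}|I|$ for $j<N$ and $|I_N|\ge|I_{N-1}|/2$. Suppose that there is a first $k$ with $|u'_{I_k}-u'_I|\ge\delta/2$. Then $I_0,\dots,I_{k-1}$ are good. By Proposition~\ref{nec},
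$$
|u'_{I_k}-u'_{I_{k-1}}|\le2\,\Omega(u',I_{k-1})\le\delta,
$$
so $|u'_{I_k}-m|\le2\delta$. By \eqref{PA},
$$
|P_{I_k}-P_I|\le C\sum_{j\ge0}\sqrt{\omega(2^{-j}|I|)}\le C\int_0^{2|I|}\frac{\sqrt{\omega(r)}}{r}\,dr .
$$
The right side tends to $0$ with $|I|$. By \eqref{PB}, $|\beta(u'_{I_k})-\beta(u'_I)|$ is then as small as we please for $I$ near $x$. But $|\beta(p)-\beta(p')|$ has a positive lower bound over $p,p'\in W$ with $|p-p'|\ge\delta/2$. This proves the claim.

\emph{Step 3.} Let $V$ be an interval which is a neighbourhood of $x$ in $[a,b]$, so small that \eqref{claim} holds for all $I\subseteq V$. Since $m$ is interior to $\Lambda$, some $J\subseteq V$ has $u'_J=m$. If $|u'_V-m|>\delta/2$, then some $I$ with $J\subseteq I\subseteq V$ has $|u'_I-m|=\delta/2$, contrary to \eqref{claim}. So \eqref{claim} applies to $I=V$, and every subinterval of $V$ has slope within $\delta$ of $m$. This contradicts $W\subseteq\Lambda$.
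\end{proof}

\section{Singularity}

We now produce badly behaved functions whose derivative has small mean oscillation. In each case the derivative will be an oscillating function of something which blows up slowly on the desired set.

\begin{lemma}\label{osc}
Let $F\colon[a,b]\to[0,\infty]$ be lower semicontinuous and in $\VMO$. Let $\theta\colon[0,\infty)\to\R$ be Lipschitz, and put $w(t)=\int_a^t\theta(F)$. Then $w'\in\VMO$. If $F(x)<\infty$ and $x$ is a Lebesgue point of $F$, then $w'(x)=\theta(F(x))$. If $F(x)=\infty$, then
$$
\uD w(x)=\limsup_{s\to\infty}\theta(s),\qquad\lD w(x)=\liminf_{s\to\infty}\theta(s).
$$
\end{lemma}

\begin{proof}
The first two assertions hold because $\theta$ is Lipschitz. Suppose that $F(x)=\infty$, and let $I$ have end-points $x$ and $t$. As $t\to x$ from either side, $F_I$ varies continuously, and it tends to $\infty$ by lower semicontinuity. Moreover $|w'_I-\theta(F_I)|\le\mathrm{Lip}(\theta)\,\Omega(F,I)\to0$.
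\end{proof}

\begin{lemma}\label{null}
Let $E\subseteq[a,b]$ be a null $G_\delta$ set. There is a lower semicontinuous function $F\colon[a,b]\to[0,\infty]$ in $\VMO$ such that $E=\{F=\infty\}$ and every point outside $E$ is a Lebesgue point of $F$.
\end{lemma}

\begin{proof}
In this proof intervals are bounded subintervals of $\R$. Call $F\colon\R\to[0,\infty]$ \emph{tame} if it is lower semicontinuous, integrable and in $\VMO$, and every point at which it is finite is a Lebesgue point. Write
$$
[F]=\sup_I\big(F_I-\inf_IF\big).
$$
We make three observations.

(A) \emph{If the $F_j$ are tame and vanish outside a common bounded set, and $\sum_j[F_j]<\infty$, then $F=\sum_jF_j$ is tame and $[F]\le\sum_j[F_j]$.} Indeed $F$ is lower semicontinuous, and $F_I\le\inf_IF+\sum_j[F_j]$ for every $I$. Taking $I$ large shows that $F$ is integrable. In the same way the tails $R_N=\sum_{j>N}F_j$ satisfy $[R_N]\to0$. For $x\in I$ with $F(x)<\infty$ we have
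$$
\av{I}|R_N-R_N(x)|\le2R_N(x)+[R_N],
$$
and for every $I$ we have $\Omega(R_N,I)\le2[R_N]$. Since the finite partial sums are tame, so is $F$.

(B) \emph{If $F$ is tame, then so is $\min\{F,1\}$, and $[\min\{F,1\}]\le[F]$.} Here one need only note that $\min\{F,1\}$ is constant near any point where $F=\infty$.

(C) Let $K$ be a finite union of compact intervals. Let $\mathcal M(t)$ be the supremum of $|K\cap I|/|I|$ over compact intervals $I\ni t$, and let $\tau>0$. Then
$$
\psi=(1+\tau\log\mathcal M)^+
$$
\emph{is tame, equals $1$ on $K$, vanishes where $\dist(t,K)\ge|K|\exp(1/\tau)$, and satisfies $[\psi]\le C_0\tau$ for an absolute constant $C_0$.}

To see this, let $\rho$ be the least length of a component of $K$. Enlarging $I$ by a component of $K$ which it meets does not decrease $|K\cap I|/|I|$. So only intervals of length at least $\rho$ matter, and $\mathcal M(t')\ge\mathcal M(t)\rho/(\rho+|t-t'|)$. Thus $\psi$ is continuous. Also $\mathcal M(t)\le|K|/\dist(t,K)$, which gives the statement about the support, and hence tameness. The theorem of Coifman and Rochberg~\cite{CR} states that the square root of an almost everywhere finite Hardy--Littlewood maximal function is an $A_1$ weight with an absolute constant. Here this means that $(\mathcal M^{1/2})_I\le C\inf_I\mathcal M^{1/2}$ for all $I$. Jensen's inequality gives $[\log\mathcal M]\le2\log C$, and taking the positive part does not increase $[\,\cdot\,]$. This proves (C).

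Now let $U\supseteq E$ be bounded and open, and let $\sigma>0$. Write $U$ as a union of compact intervals $Q_i$, and choose $\tau_{ij}>0$ for $i,j\ge1$ with $C_0\sum_{i,j}\tau_{ij}\le\sigma$. Put $\delta_{ij}=\exp(-1/\tau_{ij})\dist(Q_i,\R\setminus U)$. Cover $E\cap Q_i$ by a sequence of compact subintervals of $Q_i$ of total length at most $\delta_{i1}$. Cut this sequence into consecutive finite blocks so that the union $K_{ij}$ of the $j$th block has measure at most $\delta_{ij}$. This is possible because the tails of the series of lengths tend to $0$. Let $\psi_{ij}$ be given by (C) for $K_{ij}$ and $\tau_{ij}$. By (A) and (B),
$$
F_{U,\sigma}=\min\Big\{1,\sum_{i,j}\psi_{ij}\Big\}
$$
is tame and $[F_{U,\sigma}]\le\sigma$. It equals $1$ on $E$ and vanishes off $U$.

Finally write $E=\bigcap_kU_k$, with the $U_k$ bounded, open and decreasing. By (A), $F=\sum_kF_{U_k,2^{-k}}$ is tame. It is infinite on $E$, and at any other point only finitely many terms are non-zero.
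\end{proof}

The next lemma prescribes the rate at which the mean oscillation vanishes, rather than the exact set. Its building block is a variant of the function $\int_{|t|}^1\eta(s)\,ds/s$ used by Spanne~\cite{Sp}.

\begin{lemma}\label{rate}
Let $\eta\colon(0,\infty)\to(0,1]$ be non-decreasing, with $\eta(2r)\le2\eta(r)$ and $\int_0^1\eta(r)\,dr/r=\infty$, and let $\lambda>0$. There is a lower semicontinuous $F\colon[a,b]\to[0,\infty]$ in $L^2$ such that $\Omega_2(F,I)\le\lambda\eta(|I|)$ for all $I$, and $\{F=\infty\}$ has Hausdorff dimension one in every interval.
\end{lemma}

\begin{proof}
Let $K$ be a self-similar Cantor set generated by two maps of a common ratio less than $1/2$, and let $\alpha\in(0,1)$ be its dimension. If $0<s\le r=|I|$, then the part of $K$ within distance $r$ of $I$ is covered by at most $C_K(r/s)^\alpha$ intervals of length $s$. Hence
\begin{equation}\label{thin}
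|\{t\in I:\dist(t,K)<s\}|\le3C_K(s/r)^{1-\alpha}|I|.
\end{equation}
Define
$$
F_K(t)=\int_0^1\mathbf 1_{\{\dist(t,K)<s\}}\,\frac{\eta(s)}{s}\,ds .
$$
This is lower semicontinuous, and infinite on $K$. Split the integral according to whether $s>r$ or $s\le r$. For $s>r$ we have $\eta(s)/s\le2\eta(r)/r$. So the first part is Lipschitz in $t$ with constant $2\eta(r)/r$, and it varies by at most $2\eta(r)$ on $I$. By Minkowski's inequality and \eqref{thin}, the root mean square over $I$ of the second part is at most
$$
\eta(r)\int_0^r\big(3C_K(s/r)^{1-\alpha}\big)^{1/2}\,\frac{ds}{s}.
$$
Thus $F_K\in L^2$, and $\Omega_2(F_K,I)\le C_K'\eta(|I|)$ for all $I$.

Choose a sequence of such sets $K_j$ so that every interval contains some of dimension arbitrarily close to $1$. Put $F=\sum_jc_jF_{K_j}$, where the $c_j>0$ satisfy $\sum_jc_j\|F_{K_j}\|_{L^2}<\infty$ and $\sum_jc_jC'_{K_j}\le\lambda$.
\end{proof}

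\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{nec} shows that (i) implies (ii). Section~\ref{constr} and Proposition~\ref{min} show that (ii) implies (iii), with $f(p)=|p|^2$ and $g$ constant if $w'\in\VMO$. Clearly (iii) implies (i). Finally, if $w$ is a minimizer for $|p|^2+\phi(t,y)$, then comparison with the chord $\ell$ over $I$ gives
$$
\Omega_2(w',I)^2=\av{I}|w'|^2-|w'_I|^2\le\av{I}\big(\phi(t,\ell)-\phi(t,w)\big).
$$
By uniform continuity the right side tends to $0$ uniformly with $|I|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sets}]
A continuous function has no finite derivative at $x$ if and only if, for some $k$ and every $j$, two of its difference quotients at $x$ with increments smaller than $1/j$ differ by more than $1/k$. For fixed $j,k$ this is an open condition on $x$. So the set of such $x$ is $G_{\delta\sigma}$, and for an absolutely continuous function it is null.

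Let $E$ be a null $G_\delta$ set, and take $F$ from Lemma~\ref{null}. Apply Lemma~\ref{osc} with $\theta(s)$ equal in turn to $\sin s$, $s\sin\log(1+s)$ and $s$. This gives $w_1,w_2,w_3$ with the stated behaviour on and off $E$, and with derivatives in $\VMO$. Theorem~\ref{main} supplies the Lagrangians.

Now let $E=\bigcup_{j\ge1}E_j$, where each $E_j$ is a null $G_\delta$ set. Let $v_j$ be the function $w_1$ constructed for $E_j$, and put $w=\sum_j4^{-j}v_j$. Then $w$ is Lipschitz, and $w'\in\VMO$ as a uniform limit of $\VMO$ functions. At $x\notin E$ every $v_j$ is differentiable, and hence so is $w$, by dominated convergence. If $x\in E$, let $j$ be least with $x\in E_j$. Then
$$
\uD w(x)-\lD w(x)\ge2\cdot4^{-j}-2\sum_{i>j}4^{-i}>0 .
$$
Theorem~\ref{main} again supplies the Lagrangian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dini}]
Part (a) is Proposition~\ref{reg}. For (b), put $h_0=\rho_0=\infty$. For $k\ge1$ let $h_k$ be the least number with $\omega(h_k)=4^{-k}\omega(1)$, and put $\rho_k=2^kh_k$. By concavity $h_{k+1}\le h_k/4$, so $\rho_{k+1}\le\rho_k/2$. Define $\eta=2^{-k}$ on $(\rho_{k+1},\rho_k]$ for $k\ge0$. Then $\eta(2r)\le2\eta(r)$. Since $\rho_k/\rho_{k+1}\ge(h_k/h_{k+1})^{1/2}$ for $k\geq 1$,
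$$
\int_0^{\rho_1}\frac{\eta(r)}{r}\,dr\ge\frac12\sum_{k\ge1}2^{-k}\log\frac{h_k}{h_{k+1}}\ge\frac{1}{2\sqrt{\omega(1)}}\int_0^{h_1}\frac{\sqrt{\omega(r)}}{r}\,dr=\infty .
$$

Let $\lambda=\min\{1,\omega(1)/140\}$, take $F$ from Lemma~\ref{rate}, and put $w(t)=\int_a^t\sin F$. Since $\eta(r)\to0$ as $r\to0$, we have $F\in\VMO$. By Lemma~\ref{osc}, $\uD w=1$ and $\lD w=-1$ on $\{F=\infty\}$. This set is $G_\delta$ because $F$ is lower semicontinuous. Moreover
\begin{equation}\label{wosc}
\Omega_2(w',I)\le\Omega_2(F,I)\le\lambda2^{-k}\qquad\text{whenever }|I|\le\rho_k .
\end{equation}

We check \eqref{gain} for $f(p)=p^2$ and $\gamma_k=13\lambda4^{-k}$. Let $z\in\AC_0(I)$ with $|z|\le h_k$. If $|I|\le\rho_k$, which is always so for $k=0$, then by Jensen's inequality the left side of \eqref{gain} is at most $|I|\,\Omega_2(w',I)^2\le\lambda^24^{-k}|I|$.

Otherwise divide $I$ into $N\le3|I|/\rho_k$ equal intervals of length at most $\rho_k/2$. Let $\mu$ be the step function which on each of them equals the mean of $w'$. Applying \eqref{wosc} to the union of two neighbouring intervals shows that each jump of $\mu$ is at most $2\lambda2^{-k}$. We have
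$$
(w')^2-(w'+z')^2\le(w'-\mu)^2-2\mu z' .
$$
Integrate this over $I$, using \eqref{wosc} for the first term and summation by parts for the second. We obtain
$$
\int_I\big((w')^2-(w'+z')^2\big)\le\lambda^24^{-k}|I|+4N\lambda2^{-k}h_k\le(\lambda^2+12\lambda)4^{-k}|I|\le\gamma_k|I|.
$$

Finally, given $h>0$, let $k$ be least with $h_{k+1}<h$. Then
$$
\sum_{j\ge k}\gamma_j=\frac{208}{3}\,\lambda\,\frac{\omega(h_{k+1})}{\omega(1)}\le\frac12\,\omega(h).
$$
So \eqref{sum} holds, and Lemma~\ref{layers} completes the proof.
\end{proof}

\section{Further results}

For a modulus $\omega$, either $\omega(r)\le Cr$ or $\omega(r)/r\to\infty$ as $r\to0$. In the first case, the theorem of Clarke and Vinter~\cite{CV} gives partial regularity for strictly convex superlinear Lagrangians which are $\omega$-continuous in $(t,y)$, with no ellipticity assumption. We show that this always fails in the second case.

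\begin{theorem}\label{strict}
Let $\omega$ be a modulus with $\omega(r)/r\to\infty$ as $r\to0$. There are a strictly convex superlinear function $f\colon\R\to[0,\infty)$ and a $1$-Lipschitz function $w$ such that $w$ is the unique minimizer for $f(p)+\omega(|y-w(t)|)$, while $\uD w=1$ and $\lD w=-1$ on a dense $G_\delta$ set.
\end{theorem}

The function $f$ will have a corner at each point of $S=\mathbb Q\cap[-1,1]=\{s_1,s_2,\dots\}$, and $w'$ will pause whenever it passes one of these values. Put $\nu(h)=\sqrt{h\omega(h)}$, so that $\nu(h)/h\to\infty$ as $h\to0$. For measurable $\varphi\colon[a,b]\to[-1,1]$, $\sigma\in S$ and $z\in\AC_0(I)$, write
$$
\Delta(\varphi,\sigma;I,z)=\av{I}\big(|\varphi-\sigma|-|\varphi+z'-\sigma|\big).
$$
Let $A(\varphi,\sigma)\in[0,\infty]$ be the least $A$ such that $\Delta(\varphi,\sigma;I,z)\le A\nu(h)$ for all $I$, all $h>0$, and all $z\in\AC_0(I)$ with $|z|\le h$. For fixed $\sigma$, $I$ and $z$, $\Delta$ is continuous in $\varphi\in L^1$. Hence $A(\cdot,\sigma)$ is lower semicontinuous in $L^1$.

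Say that $\varphi$ is \emph{$\delta$-separated at $\sigma$} if $\varphi(t)>\sigma>\varphi(t')$ implies $|t-t'|\ge\delta$. In that case there is a $(2/\delta)$-Lipschitz function $\xi\colon[a,b]\to[-1,1]$ with $\xi\cdot(\varphi-\sigma)=|\varphi-\sigma|$. Then $|\varphi+z'-\sigma|\ge|\varphi-\sigma|+\xi z'$, and integration by parts gives
\begin{equation}\label{sepgain}
\Delta(\varphi,\sigma;I,z)\le2h/\delta\qquad\text{if }|z|\le h.
\end{equation}
Since also $\Delta\le2$, it follows that $A(\varphi,\sigma)<\infty$.

A \emph{plateau} of $\varphi$ is an interval on which $\varphi$ is constant with value in $S$. We call $\varphi$ a \emph{staircase} if every interval contains a plateau, and for each $\sigma\in S$ there is $\delta>0$ such that $\varphi$ is $\delta$-separated at $\sigma$.

\begin{lemma}\label{bump}
Let $\varphi$ be a staircase, with value $s$ on a plateau $Q$. Let $s'\in S\setminus\{s\}$, let $S_0\subseteq S$ be a finite set with no point strictly between $s$ and $s'$, and let $\epsilon>0$. There is a staircase $\tilde\varphi$, equal to $\varphi$ off $Q$ and to $s'$ on a subinterval of $Q$, such that $\|\tilde\varphi-\varphi\|_{L^1}\le\epsilon$ and $A(\tilde\varphi,\sigma)\le A(\varphi,\sigma)+\epsilon$ for all $\sigma\in S_0$.
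\end{lemma}

\begin{proof}
Let $J$ be an interval concentric with $Q$, with $|J|\le|Q|/2$. Put $\tilde\varphi=\varphi$ off $J$ and $\tilde\varphi=s'$ on the middle third of $J$. On each outer third let $\tilde\varphi$ pass continuously and monotonically between $s$ and $s'$, taking each intermediate rational value on one gap of a Cantor set. Such a function comes from an order isomorphism between the gaps and these rationals.

Let $\sigma\in S$, let $\varphi$ be $\delta$-separated at $\sigma$, and suppose that $\tilde\varphi(t)>\sigma>\tilde\varphi(t')$. If neither point is in $J$, then $|t-t'|\ge\delta$. If one is in $J$ and the other is outside $Q$, then $|t-t'|\ge|Q|/4$. If both are in $Q$, then $\sigma$ is strictly between $s$ and $s'$, and one of the two new plateaus of value $\sigma$ lies between $t$ and $t'$. So $\tilde\varphi$ is a staircase.

The last case cannot occur for $\sigma\in S_0$. Hence $\tilde\varphi$ is $\delta_0$-separated at every $\sigma\in S_0$, for some $\delta_0>0$ \emph{independent of $J$}. Choose $h_*>0$ such that $2h/\delta_0\le\epsilon\nu(h)$ for $h\le h_*$. By \eqref{sepgain}, the required bound on $\Delta(\tilde\varphi,\sigma;I,z)$ holds when $h\le h_*$.

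Let $h>h_*$ and $\sigma\in S_0$. If $I$ misses $J$, then $\Delta$ is the same for $\tilde\varphi$ as for $\varphi$. If $I\subseteq Q$, then $\tilde\varphi-\sigma$ does not change sign on $I$, so $\Delta(\tilde\varphi,\sigma;I,z)\le0$. In the remaining case $|I|\ge|Q|/4$, and replacing $\varphi$ by $\tilde\varphi$ changes $\Delta$ by at most
$$
\frac{2}{|I|}\|\tilde\varphi-\varphi\|_{L^1}\le\frac{16|J|}{|Q|}.
$$
It remains to take $J$ so short that this is at most $\epsilon\nu(h_*)$ and $2|J|\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict}]
Enumerate the open subintervals of $[a,b]$ with rational ends as $U_1,U_2,\dots$, and put $\varphi_0=0$. Given the staircase $\varphi_{k-1}$, choose two disjoint plateaus in $U_k$. Apply Lemma~\ref{bump} finitely many times with $S_0=\{s_1,\dots,s_k\}$, each time inside the plateau just created. In this way we climb through consecutive points of $S_0\cup\{-1,1\}$ from the first plateau up to the value $1$, and descend from the second to the value $-1$. Taking each $\epsilon$ small enough, we obtain a staircase $\varphi_k$ and open intervals $P_k^\pm\subseteq U_k$ of length at most $1/k$ such that $\varphi_k=\pm1$ on $P_k^\pm$ and
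\begin{gather*}
A(\varphi_k,s_j)\le A(\varphi_{k-1},s_j)+2^{-k}\qquad\text{for }j\le k,\\
\|\varphi_k-\varphi_{k-1}\|_{L^1}\le2^{-k}\min\big(\{1\}\cup\{|P_i^+|,|P_i^-|:i<k\}\big).
\end{gather*}
Let $\varphi$ be the $L^1$ limit of the $\varphi_k$, and put $w(t)=\int_a^t\varphi$. Then $w$ is $1$-Lipschitz, and
$$
A(\varphi,s_j)\le A(\varphi_j,s_j)+1<\infty\qquad\text{for every }j.
$$

The slope of $w$ over $P_k^\pm$ is within $2^{-k}$ of $\pm1$. For $x\in P_k^\pm$ this slope is a convex combination of two difference quotients at $x$. So $\uD w=1$ and $\lD w=-1$ at every point which lies in infinitely many $P_k^+$ and in infinitely many $P_k^-$. By Baire's theorem these points form a dense $G_\delta$ set.

For $\lambda>0$ choose $c_j>0$ with $\sum_jc_j(1+A(\varphi,s_j))\le\lambda$, and put
$$
f(p)=\sum_jc_j|p-s_j|+\big((|p|-1)^+\big)^2 .
$$
This function is superlinear, and it is strictly convex because $S$ is dense in $[-1,1]$. Its last term is non-negative and vanishes at $p=w'(t)$. Hence \eqref{gain} holds with $\gamma_0=2\lambda$, and with $h_k=2^{-k}$ and $\gamma_k=\lambda\nu(2^{-k})$ for $k\ge1$.

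For $h\le1/2$ the sum in \eqref{sum} is at most
$$
\lambda\sqrt{\omega(2h)}\sum_{2^{-k}<2h}2^{-k/2}\le C\lambda\sqrt{h\omega(h)}\le C'\lambda\,\omega(h),
$$
since $h\le\omega(h)/\omega(1)$. For $h>1/2$ it is at most $C''\lambda$. The constants depend only on $\omega$. So \eqref{sum} holds for small $\lambda$, and Lemma~\ref{layers} applies.
\end{proof}

If $\omega$ satisfies the integral condition of Theorem~\ref{dini}(a), then that theorem shows that the function $f$ in Theorem~\ref{strict} cannot be $C^2$. We have not determined whether it can always be taken to be $C^1$.

\end{document}
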